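# Brownian motion conditioned to have restricted local time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We condition a Brownian motion on its local time having an atypically small $L_p$-norm, $1<p\le\infty$, at a large deterministic time. The conditioned laws converge to a ballistic process; for $p=\infty$, this proves a conjecture of Benjamini and Berestycki. We also obtain an invariance principle for the limit, exact small deviation asymptotics for these norms, and a law of large numbers for the weakly self-avoiding walks of Mörters and Sidorova.

## 1 Introduction and main results

A path that may not linger anywhere has to run away, and it often runs faster than the constraint demands. The basic example is due to Benjamini and Berestycki. Let $W$ be a standard Brownian motion, $L_t(x)$ its jointly continuous occupation density, and $j_0$ the first positive zero of the Bessel function $J_0$.

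**Theorem 1** ([BB10, Theorem 2]). *Let $\tau_a$ be the hitting time of $a$. As $a\to\infty$, the measures $\mathbb P(W\in\cdot\mid\sup_xL_{\tau_a}(x)\le1)$ converge weakly. Under the limit, $W_t/t\to3/(1-2j_0^{-2})=4.58\ldots$ in probability.*

Benjamini and Berestycki conjectured that conditioning at a *deterministic* time also produces a limit, with a smaller speed. Mottram [Mot14] found the speed of the end point under that conditioning by large deviation methods, which do not give convergence of the measures. We prove the conjecture and treat all $L_p$-norms at once. For $1<p\le\infty$, put
$$\mathcal E_T:=\{\|L_T\|_p\le T^{1/p}\}.$$

The constants come from an eigenvalue problem. For $p<\infty$, let $V(a):=\beta a^p$ with $\beta>0$. For $p=\infty$, let $\beta:=0$, and let $V$ be $0$ on $[0,1]$ and $\infty$ on $(1,\infty)$. There is a unique $\rho>0$ for which the lowest eigenvalue of
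$$-\tfrac12\Delta+V(|z|^2)-\rho|z|^2,\qquad z\in\mathbb R^2,$$
is zero. (For $p=\infty$, this is the Dirichlet problem in the unit disc.) Write the positive ground state as $\psi(|z|^2)$, with $\int_0^\infty\psi^2=1$. Then $2(a\psi')'+(\rho a-V)\psi=0$.

For $p<\infty$, replacing $\beta$ by $\beta u^{-p-1}$ replaces $\psi(a)$ by a multiple of $\psi(a/u)$. Hence exactly one $\beta$ satisfies
$$\int_0^\infty a^p\psi(a)^2\,da=\int_0^\infty a\psi(a)^2\,da,\tag{1}$$
and we fix this value. For all $p$, set
$$v:=\Big(\int_0^\infty a\psi(a)^2\,da\Big)^{-1},\qquad\kappa:=\rho-\beta=2v\int a\psi'(a)^2\,da>0.$$
We write $\mathcal F_s$ for the $\sigma$-field generated by the path up to time $s$.

**Theorem 2.** *Let $1<p\le\infty$. As $T\to\infty$, the measures $\mathbb P(W\in\cdot\mid\mathcal E_T)$ converge in total variation on every $\mathcal F_s$, and hence weakly on $\mathcal C([0,\infty))$, to a probability measure $\mathbb Q$. Under $\mathbb Q$:*

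*(a) $W_t/t$ converges almost surely to $v$ or to $-v$, each with probability $1/2$.*

*(b) Given that the limit is $v$, the total local time $(L_\infty(x))_{x\ge0}$ is a diffusion with generator $2af''+(2+4a\psi'/\psi)f'$, whose invariant density is $\psi^2$.*

*(c) For some $\sigma>0$, the processes $\big((|W_{nt}|-vnt)/(\sigma\sqrt n)\big)_{t\ge0}$ converge weakly to a standard Brownian motion.*

*Moreover, $T^{-1}\sup_{t\le T}\big||W_t|-vt\big|\to0$ in probability under $\mathbb P(\,\cdot\mid\mathcal E_T)$.*

For $p=\infty$, we have $\rho=2j_0^2$, and $\psi$ is a multiple of $J_0(j_0a)$ on $[0,1]$. Therefore
$$v=\frac{2}{J_1(j_0)^2}\int_0^1J_0(j_0a)^2\,da=3.51\ldots,$$
which is indeed smaller than the speed in Theorem 1.

Since $\|L_T\|_p$ has the law of $T^{(p+1)/(2p)}\|L_1\|_p$, the events $\mathcal E_T$ are small deviation events. Their exact asymptotics for $p=\infty$ is due to Csáki and Földes [CF86]. For finite $p$, including the self-intersection local time $p=2$, we know of no earlier result beyond the logarithmic level.

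**Theorem 3.** *Let $1<p<\infty$ and $q:=p/(p-1)$. There is a constant $C_p\in(0,\infty)$ such that*
$$\mathbb P(\|L_1\|_p\le\varepsilon)\sim C_p\,\varepsilon^{q}\exp(-\kappa\varepsilon^{-2q}),\qquad\varepsilon\to0.$$

The same constants govern a discrete model. Let $S$ be the simple random walk on $\mathbb Z$, and let $\xi_n(x):=\#\{0\le i<n:S_i=x\}$. Mörters and Sidorova [MS08] conditioned $S$ on a small value of $\sum_x\xi_n(x)^p$. They determined its displacement up to constant factors and left the law of large numbers open. We prove it in the whole range between the diffusive and the ballistic regime.

**Theorem 4.** *Let $1<p<\infty$, $r=r_n\to\infty$ and $r=o(\sqrt n)$. Put $\mathcal A_n:=\{\sum_x\xi_n(x)^p\le nr^{p-1}\}$. Then $\log\mathbb P(\mathcal A_n)\sim-\kappa n/r^2$, and, in probability under $\mathbb P(\,\cdot\mid\mathcal A_n)$,*
$$\frac rn\max_{k\le n}\Big||S_k|-\frac{vk}{r}\Big|\to0.$$

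We reach Theorem 2 through a killed process. Let $H_T:=\int V(L_T(x))\,dx$, so that $\mathcal E_T=\{H_T\le\beta T\}$.

**Theorem 5.** *Let $\eta$ be a standard exponential variable independent of $W$. As $T\to\infty$, the measures $\mathbb P(W\in\cdot\mid H_T\le\eta)$ converge in total variation on every $\mathcal F_s$ to a probability measure $\mathbb Q$ with the properties (a)–(c).*

For $p=2$, this is the Edwards polymer model. Van der Hofstad, den Hollander and König [HHK97] obtained its partition function and a central limit theorem for its end point. Najnudel [Naj10] constructed the limit measure for $p=2$ and conjectured (a) and the central limit theorem contained in (c).

The passage from Theorem 5 to Theorem 2 is a ratio limit argument, written in the mixture form used by Aurzada, Lifshits and Schickentanz [ALS26], who conditioned on $\int_0^TW_s^2\,ds\le\theta T$. They wrote a killed process as a mixture of constrained processes, showed that the mixing density is asymptotically normal, and disintegrated the mixture by ratio estimates. Schmidt [Sch26] extended their theorem to a broad class of additive functionals by means of a local limit theorem.

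Our functional is not additive in time, and the state that must be remembered is the entire local time profile. As in [HHK97, BB10], we gain additivity by passing from time to space with the Ray–Knight theorems. This introduces a second mixture, over the terminal time. A local renewal theorem and monotonicity allow us to undo both mixtures.

Section 2 proves Theorem 5. Section 3 treats the small deviation probabilities with an arbitrary initial profile and proves Theorem 3. Theorems 2 and 4 are proved in Sections 4 and 5, and Section 6 contains some remarks.

## 2 Proof of Theorem 5

The letters $c,C$ denote positive constants that may change from line to line. A *profile* is a continuous function $\ell\ge0$ on $\mathbb R$ with compact support. Put
$$H_t^\ell:=\int V(\ell(x)+L_t(x))\,dx,\qquad Z_t(\ell):=\mathbb Ee^{-H^\ell_t},\qquad Z_t:=Z_t(0).$$
The measure $\mathbb Q_T:=\mathbb P(W\in\cdot\mid H_T\le\eta)$ has density $e^{-H_T}/Z_T$. Note that $H_t^\ell$ is nondecreasing in $t$ and in $\ell$, and that $V(a+a')\ge V(a)+V(a')$.

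### 2.1 A renewal structure in space

Let $\mathbf P^0_a$ and $\mathbf P^2_a$ be the laws of the squared Bessel processes $X$ of dimensions $0$ and $2$ started at $a$. The second is the squared modulus of a planar Brownian motion.

For $a,w>0$, define a random profile $X^{a,w}$ with value $a$ at the origin. To the left, it has law $\mathbf P_a^0$. Independently, to the right, it has law $\mathbf P_a^2$ up to the point $w$ and then continues with dimension $0$. For measurable $F\ge0$,
$$\int_0^\infty\mathbb E[F(L_t,W_t);W_t>0]\,dt=\int_0^\infty\!\!\int_0^\infty\mathbf EF(X^{a,w},w)\,da\,dw.\tag{2}$$
This identity is known [Leu98]. To obtain it, write $dt=\int dw\,d_tL_t(w)$ and apply the Ray–Knight theorems [RY99, Ch. XI] at the inverse local time at $w$. They describe the profile as seen from $w$. Reversibility of $\mathbf P^2$ with respect to Lebesgue measure then gives the description from the origin. The time is recovered from the profile as $t=\int L_t(x)\,dx$.

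Let $\zeta$ and $\tau$ be the hitting times of $0$ and $1/2$ by $X$, and put
$$U_\varepsilon(a):=\varepsilon+(\rho+\varepsilon)a-(1-\varepsilon)V(a).$$

**Lemma 6.** *For all sufficiently small $\varepsilon\ge0$ and all $a,x>0$,*
$$g_\varepsilon(a):=\mathbf E^0_a\,e^{\int_0^\zeta U_\varepsilon(X)}\le Ce^{-ca},\qquad\mathbf E^2_a\big[e^{\int_0^xU_\varepsilon(X)};\tau>x\big]\le Ce^{-cx}.$$

*Proof.* Modify the operator $-\frac12\Delta-U_\varepsilon(|z|^2)$ in one of two ways: impose a Dirichlet condition on the circle $|z|^2=1/2$, or add the potential $\min(1,1/(2|z|^2))$. Both modifications have compact resolvent. At $\varepsilon=0$, their lowest eigenvalues are positive, because the unmodified quadratic form is nonnegative and vanishes only on multiples of $\psi$. These eigenvalues are concave in $\varepsilon$, hence continuous, so they stay positive for small $\varepsilon$.

Let $u_x(a)$ be the Feynman–Kac expectation up to time $x$, with terminal function $1$, for either modification. We have $U_\varepsilon(a)\le C-ca$. Distinguishing whether $X$ falls below $a/2$ before time $1$ therefore gives $u_1(a)\le Ce^{-ca}$. In particular, $u_1\in L_2$. The semigroup decays exponentially on $L_2$ and maps $L_2$ to $L_\infty$ in unit time. Thus $\sup_au_x(a)\le Ce^{-cx}$, and the Markov property at time $1$ gives
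$$u_x(a)\le Ce^{-c(a+x)},\qquad x\ge1.$$
The first modification yields the second claim of the lemma.

By Girsanov's theorem, the restriction of $\mathbf P^0_a$ to $\{\zeta>x\}$ has density
$$(a/X_x)^{1/2}\exp\Big(-\frac12\int_0^x\frac{dx'}{X_{x'}}\Big)$$
with respect to $\mathbf P_a^2$, on paths up to time $x$. Since $\sup_a\mathbf E^2_aX_1^{-1/2}<\infty$, the second modification gives
$$\mathbf E_a^0\big[e^{\int_0^nU_\varepsilon(X)};\zeta>n\big]\le C\sqrt a\,u_{n-1}(a),\qquad n\ge2.$$
Sum over the events $\{n<\zeta\le n+1\}$ and use $\mathbf P^0_a(\zeta\le2)=e^{-a/4}$ to obtain the first claim. ∎

The martingale $e^{\int_0^xU_0(X)}\psi(X_x)/\psi(a)$ transforms $\mathbf P_a^2$ into the law $\widehat{\mathbf P}_a$ of the diffusion in Theorem 2(b). This diffusion has invariant probability density $\psi^2$ and is positive recurrent.

Fix a profile $\ell$ supported in $[-b,b]$. Let $x_0$ be the first $x\ge b$ with $X_x=1/2$, and let $x_{n+1}$ be the first $x\ge x_n+1$ with $X_x=1/2$. Cut $X^{a,w}$ at those $x_n$ that do not exceed $w$. If there are none, the whole profile is a single *exceptional piece*. Otherwise it consists of an *initial piece*, a number $n\ge0$ of *cycles*, and a *final piece*. To each piece we attach three quantities:
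$$\lambda:=\operatorname{Leb}\{X>0\},\qquad t:=\int X,\qquad h:=\int V(\ell+X),$$
all computed over that piece.

Consider the measure
$$\mathcal M^\ell:=e^{\rho t-H_t^\ell}\,\mathbf 1_{\{W_t>0\}}\,d\mathbb P\,dt.$$
Its weight factorizes into the weights $e^{\rho t-h}$ of the pieces. By (2) and the strong Markov property, the profiles with $n$ cycles are distributed according to $\nu^\ell\otimes\mu^{\otimes n}\otimes\nu'$. The three factors, each carrying the weight $e^{\rho t-h}$, are as follows.

- For $\nu^\ell$, choose $a$ according to Lebesgue measure, run the two processes from $a$, and stop the right one at $x_0$.
- For $\mu$, run one cycle under $\mathbf P^2_{1/2}$. Because of the weight, $\mu$ is the law of a cycle under $\widehat{\mathbf P}_{1/2}$, so it is a probability measure.
- For $\nu'$, run a cycle, stop it at a point chosen according to Lebesgue measure on that cycle, and continue with dimension $0$.

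Let $R^\ell$ be the measure of the exceptional pieces. Using the same letters for the images under $(t,h)$, we obtain
$$\mathcal M^\ell=R^\ell+\nu^\ell*\mathcal U*\nu',\qquad\mathcal U:=\sum_{n\ge0}\mu^{*n}.\tag{3}$$

For small $\varepsilon>0$,
$$e^{\varepsilon(\lambda+t+h)}\ \text{ is integrable with respect to }R^\ell,\ \nu^\ell,\ \mu\text{ and }\nu'.\tag{4}$$
Indeed, $h\ge\int V(X)$, so this function times the weight is at most $\exp\int_{\{X>0\}}U_\varepsilon(X)$. Stretches of length $b$ or $1$ contribute bounded factors. The second bound of Lemma 6 controls the wait for the level $1/2$, including the integral over $w$. The first bound controls the parts of dimension $0$ and the integral over $a$.

Put $m:=\mathbf E_\mu t$. The mean occupation measure of a cycle is a multiple of the invariant law. Together with (1), this gives
$$\mathbf E_\mu\int f(X)=mv\int f\psi^2,\qquad\mathbf E_\mu\lambda=vm,\qquad\mathbf E_\mu h=\beta m.\tag{5}$$

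Finally, for each $a\in(0,1)$, the point $(\lambda,t,h)=(1,a,V(a))$ lies in the support of $\mu$. This is because a cycle can move quickly to $a$, stay close to $a$ until almost time $1$, and return quickly. Consequently, $t$ is nonlattice and $\lambda-vt$ is not constant. If $p<\infty$, no nontrivial linear combination of $a$ and $a^p$ is constant on $(0,1)$. The characteristic function of $(t,h)$ then has modulus less than $1$ away from the origin.

### 2.2 Convergence of the killed process

Write $|\nu|$ for the total mass of $\nu$, and let $\check\ell(x):=\ell(-x)$.

**Proposition 7.** *For every profile $\ell$,*
$$\lim_{T\to\infty}e^{\rho T}Z_T(\ell)=A(\ell):=\frac{(|\nu^\ell|+|\nu^{\check\ell}|)\,|\nu'|}{m},$$
*and $A(0)>0$.*

*Proof.* By Blackwell's theorem, $\mathcal U(T\le t<T+\delta)\to\delta/m$, and these masses are bounded. Apply dominated convergence in (3), for $\ell$ and for $\check\ell$. This gives
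$$\int_T^{T+\delta}e^{\rho t}Z_t(\ell)\,dt\to\delta A(\ell).$$
Since $Z_t(\ell)$ is nonincreasing in $t$, comparison with the intervals $[T-\delta,T]$ and $[T,T+\delta]$ proves the claim as $\delta\to0$. Positivity of $A(0)$ is clear from the definitions of $\nu^0$ and $\nu'$. ∎

In particular,
$$c\le e^{\rho T}Z_T\le C,\qquad T\ge0.\tag{6}$$

As a check, (5) gives $A(0)=2v(\int g_0\psi)^2$. For $p=\infty$, one has $g_0(a)=\sin(j_0(1-a))/\sin j_0$ on $[0,1]$. This yields $A(0)=4/\sin^2j_0$, in agreement with [CF86].

Let $\ell_s:=L_s(W_s+\cdot)$. By the Markov property, the density of $\mathbb Q_T$ on $\mathcal F_s$ is $Z_{T-s}(\ell_s)/Z_T$. It is at most $Z_{T-s}/Z_T\le Ce^{\rho s}$, and it converges to
$$Y_s:=e^{\rho s}A(\ell_s)/A(0).\tag{7}$$
The convergence therefore holds in $L_1$. The probability measures $Y_s\,d\mathbb P$ on $\mathcal F_s$ are consistent and define $\mathbb Q$. This proves the convergence in Theorem 5.

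### 2.3 Path properties

Define the overshoot
$$O_t:=\max_{s\le t}W_s-\min_{s\le t}W_s-|W_t|.$$

**Lemma 8.** *Let $\varepsilon>0$.*

*(i) Let $J_t=H_t$ and $\bar J=\beta$, or let $J_t=|\int_0^{W_t}f(L_t(x))\,dx|$ and $\bar J=v\int f\psi^2$ for a bounded measurable $f\ge0$. Then, for $T\ge1$,*
$$\int_{T-1}^T\mathbb Q_t(|J_t-\bar Jt|>\varepsilon t)\,dt\le Ce^{-cT}.$$

*(ii) For all $T,x\ge0$,*
$$\mathbb Q_T\big(\big||W_T|-vT\big|>\varepsilon T\big)\le Ce^{-cT},\qquad\mathbb Q_T(O_T>x)\le Ce^{-cx}.$$

*Proof.* By symmetry and (6), it suffices in (i) to bound the $\mathcal M^0$-measure of the event. The functional $J$ is a sum of contributions of the pieces, each at most $C(\lambda+h)$. For a cycle, $\pm(J-\bar Jt)-\varepsilon t/2$ has negative mean by (5). By (4), for small $u>0$, the function
$$\exp\big(u[\pm(J-\bar Jt)-\varepsilon t/2]\big)$$
has $\mu$-mean less than $1$ and is integrable for the other three kinds of pieces. Summing a geometric series shows that it is $\mathcal M^0$-integrable. Markov's inequality gives (i).

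The overshoot is at most the total length $\lambda$ of the initial and final pieces, or the length of the exceptional piece. Also, $\mathcal U$ gives bounded mass to time intervals of length one. Thus (4) implies
$$\int_{T-1}^T\mathbb Q_t(O_t>x)\,dt\le Ce^{-cx}.$$

It remains to remove the time average. For $t\in[T-1,T]$, we have $e^{-H_T}/Z_T\le Ce^{-H_t}/Z_t$. Between times $t$ and $T$, both $|W|$ and $O$ change by at most twice the oscillation of $W$ on $[t,T]$. Under $\mathbb P$, this oscillation is independent of $\mathcal F_t$ and has Gaussian tails. Averaging over $t$, and using (i) with $f=1$, proves (ii) for $T\ge1$. For $T\le1$, use $\mathbb Q_T\le C\mathbb P$. ∎

Let $G$ be an event determined by the increments of $W$ on $[s,t]\subseteq[0,T]$, and let $G'$ be its shift to $[0,t-s]$. Superadditivity of $V$ and (6) give
$$\mathbb Q_T(G)\le\frac{Z_sZ_{t-s}Z_{T-t}}{Z_T}\,\mathbb Q_{t-s}(G')\le C\,\mathbb Q_{t-s}(G').\tag{8}$$
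Letting $T\to\infty$ gives the same bound for $\mathbb Q(G)$. In particular, oscillations on unit intervals have uniformly Gaussian tails. Combining this with Lemma 8(ii) at integer times yields
$$\mathbb Q_T\big(\big||W_t|-vt\big|>\varepsilon t\text{ for some }t\in[s,T]\big)\le Ce^{-cs}.\tag{9}$$
The same holds under $\mathbb Q$, with $[s,\infty)$ in place of $[s,T]$.

*Proof of (a).* By (9), $|W_t|/t\to v$ almost surely under $\mathbb Q$. By continuity, the sign is eventually constant. Both signs are equally likely by symmetry.

*Proof of (b).* Let $F$ be a bounded measurable function of the profile on $[0,b]$. Apart from the exceptional case, $F$ depends only on the initial piece. Thus Blackwell's theorem gives
$$\int_{T-1}^Te^{\rho t}Z_t\,\mathbb E_{\mathbb Q_t}[F(L_t);W_t>0]\,dt\;\longrightarrow\;\frac{|\nu'|}{m\psi(1/2)}\int g_0(a)\psi(a)\,\widehat{\mathbf E}_aF(X)\,da.$$
By (9), the path avoids $[-b,b]$ after a large time $s$, except with probability $Ce^{-cs}$. Up to an error of this size, we may therefore replace $(L_t,W_t)$ by $(L_s,W_s)$ on the left. Letting first $T$ and then $s$ tend to infinity identifies the limit as $A(0)\,\mathbb E_{\mathbb Q}[F(L_\infty);W_t\to+\infty]$. This proves (b), with initial density proportional to $g_0\psi$.

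*Proof of (c).* By symmetry, we may condition on $W_t\to+\infty$. Lemma 8(ii), (8) and the Borel–Cantelli lemma show that, almost surely for large $t$,
$$\max_{s\le t}W_s\le W_t+C\log t.$$
This also gives $W_u\ge W_t-C\log(3t)$ for $u\in[t,3t]$. For $u>3t$, we have $W_u>W_t$ by (a).

Let $\Lambda(x):=\int_{-\infty}^xL_\infty$ be the total time spent below $x$. The preceding bounds imply
$$\Lambda(W_t-C\log(3t))\le t\le\Lambda(W_t+C\log t).$$
Hence $W_t=\Lambda^{-1}(t)+O(\log t)$ almost surely.

By (b), the cycles of $L_\infty$ are independent with law $\mu$. By (4), $\Lambda^{-1}$ differs by $O(\log t)$ from a delayed renewal reward process with waiting times $t$ and rewards $\lambda$. Donsker's theorem for such processes gives (c), with $\sigma^2=\mathbf E_\mu(\lambda-vt)^2/m>0$. ∎

## 3 Small deviation probabilities of $H_T^\ell$

In this section, $p<\infty$. Let $\varphi$ be the centered normal density with variance $\mathbf E_\mu(h-\beta t)^2/m>0$.

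### 3.1 A local renewal theorem

We use Stone's local limit theorem [Sto65] in the following form. Let $\mu$ be a probability measure on $\mathbb R^2$ with finite second moments, whose characteristic function has modulus less than $1$ away from the origin. Then, for each bounded rectangle $B$,
$$\mu^{*n}(x+B)=|B|\gamma_n(x)+o(1/n)$$
uniformly in $x$. Here $\gamma_n$ is the normal density with the mean and covariance of $\mu^{*n}$.

The next lemma is of a classical type [Don66]. We include its short proof.

**Lemma 9.** *As $T\to\infty$, uniformly in $y\in\mathbb R$,*
$$\sqrt T\;\mathcal U\big((T,y)+B\big)=\frac{|B|}{m}\,\varphi\Big(\frac{y-\beta T}{\sqrt T}\Big)+o(1).$$

*Proof.* There are $O(\sqrt T)$ indices $n$ with $|T-nm|\le M\sqrt T$. Their errors in Stone's theorem add up to $o(T^{-1/2})$. In the coordinates $(t,h-\beta t)$, the second component has mean zero by (5). The Gaussian terms then form a Riemann sum for integration over the first component. After multiplication by $\sqrt T$, this sum approaches the claimed main term uniformly in $y$, as $T\to\infty$ and then $M\to\infty$.

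For the other indices $n\ge2$, split the $n$ summands into two halves. If the sum lies in $(T,y)+B$, the first component of one half deviates from its mean by at least $|T-nm|/3$. By Chebyshev's inequality, this has probability at most $Cn/(T-nm)^2$. Given that half, the other lands in the required translate of $B$ with probability at most $C/n$, by Stone's theorem. These indices therefore contribute at most
$$\sum_{|T-nm|>M\sqrt T}\frac{C}{(T-nm)^2}\le\frac{C}{M\sqrt T}.$$
The indices $n\le1$ contribute $O(T^{-2})$. ∎

### 3.2 Application to $H_T^\ell$

**Proposition 10.** *For every profile $\ell$, as $T\to\infty$ and uniformly in $y\in\mathbb R$,*
$$\sqrt T\,e^{\rho T-y}\,\mathbb P(H_T^\ell\le y)=A(\ell)\,\varphi\Big(\frac{y-\beta T}{\sqrt T}\Big)+o(1).$$

*Proof.* Insert Lemma 9 into (3). By (4), the remainder $R^\ell$ contributes an exponentially small amount, and so does the part of $\nu^\ell*\nu'$ where $t>T/2$. On the rest, Lemma 9 supplies a uniform bound, so dominated convergence applies. For $\mathcal N:=\mathcal M^\ell+\mathcal M^{\check\ell}$, we obtain
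$$\sqrt T\,\mathcal N\big((T,y)+B\big)=|B|\,A(\ell)\,\varphi\Big(\frac{y-\beta T}{\sqrt T}\Big)+o(1),\tag{10}$$
uniformly in $y$. By the definition of $\mathcal M^\ell$,
$$e^{-y}\int_T^{T+\delta}e^{\rho t}\,\mathbb P(H_t^\ell\le y)\,dt=\int\mathbf 1_{[T,T+\delta)}(t)\,e^{h-y}\mathbf 1_{\{h\le y\}}\,\mathcal N(dt,dh).$$
The function $e^u\mathbf 1_{\{u\le0\}}$ is directly Riemann integrable with integral $1$. Approximate it from above and below by step functions, using the uniform bound in (10) for the tails. This shows that the last display equals
$$\frac{\delta}{\sqrt T}\Big(A(\ell)\,\varphi\Big(\frac{y-\beta T}{\sqrt T}\Big)+o(1)\Big).$$
Finally, $\mathbb P(H_t^\ell\le y)$ is nonincreasing in $t$. Compare with the intervals $[T-\delta,T]$ and $[T,T+\delta]$, and let $\delta\to0$. ∎

*Proof of Theorem 3.* Taking $\ell=0$ and $y=\beta T$ gives
$$\mathbb P(\mathcal E_T)\sim A(0)\varphi(0)\,T^{-1/2}e^{-\kappa T}.\tag{11}$$
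By Brownian scaling, the left side equals $\mathbb P(\|L_1\|_p\le\varepsilon)$ for $T=\varepsilon^{-2q}$. Thus $C_p=A(0)\varphi(0)$. ∎

## 4 Connection between the killed and the constrained process

We now prove Theorem 2. For $p=\infty$, the events $\mathcal E_T$ and $\{H_T\le\eta\}$ coincide, so only Step 4 is needed. In Steps 1–3, let $p<\infty$.

*Step 1: The mixture.* For a profile $\ell$, define
$$\phi^\ell_T(y):=\frac{e^{-y}\,\mathbb P(H^\ell_T\le y)}{Z_T(\ell)},\qquad y\ge0.$$
This is the density of $\eta$ given $H_T^\ell\le\eta$. As in [ALS26], conditioning on $\eta$ gives
$$\mathbb Q_T(D)=\int_0^\infty\phi_T^0(y)\,\mathbb P(D\mid H_T\le y)\,dy.\tag{12}$$

*Step 2: The normal window.* Since $p<\infty$, the weights defining $\nu^\ell$ are positive, so $A(\ell)>0$ for every $\ell$. Propositions 7 and 10 give, uniformly in $y$,
$$\sqrt T\,\phi_T^\ell(y)=\varphi\Big(\frac{y-\beta T}{\sqrt T}\Big)+o(1).\tag{13}$$
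Thus the mixture (12) is carried by windows $|y-\beta T|\le M\sqrt T$. Crucially, the right side of (13) does not depend on $\ell$.

*Step 3: Disintegration.* Fix $s$ and $M$, and let $y=y(T)$ lie in the window. By the Markov property, the density of $\mathbb P(\,\cdot\mid H_T\le y)$ on $\mathcal F_s$ is the value at $\ell=\ell_s$ of
$$\frac{\mathbb P(H^\ell_{T-s}\le y)}{\mathbb P(H_T\le y)}=\frac{Z_{T-s}(\ell)}{Z_T}\cdot\frac{\phi^\ell_{T-s}(y)}{\phi^0_T(y)}.$$
The first factor is the density of the mixture $\mathbb Q_T$ on $\mathcal F_s$, and it converges to $Y_s$ from (7). The second factor tends to $1$ by (13). The product is at most its value at $\ell=0$, which is bounded for large $T$. The densities therefore converge to $Y_s$ in $L_1$.

Hence every component of (12) in the window has the same limit $\mathbb Q$ as the mixture. (This final use of densities parallels the variant that [ALS26] attributes to a referee.) The choice $y=\beta T$ proves the convergence in Theorem 2. Properties (a)–(c) come from Theorem 5.

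*Step 4: The whole path.* We have $\mathbf 1_{\mathcal E_T}\le e^{\beta T-H_T}$. By (6) and (11), for large $T$,
$$\mathbb P(W\in\cdot\mid\mathcal E_T)\le C\sqrt T\,\mathbb Q_T.$$
For $p=\infty$, the two measures are equal. Events of exponentially small $\mathbb Q_T$-probability are therefore negligible.

Apply (9) with $s=\varepsilon T$. For $t\le\varepsilon T$, use $|W_t|\le|W_{\varepsilon T}|+O_{\varepsilon T}$, together with Lemma 8(ii) and (8). This gives $\sup_{t\le T}||W_t|-vt|\le C\varepsilon T$ with conditional probability tending to one. ∎

## 5 Proof of Theorem 4

We cut the walk into blocks, as in the weak interaction limits of [HHK03]. An additional energy estimate excludes macroscopic reversals of direction.

Put $T:=n/r^2\to\infty$, and let $\tilde S_t:=S_{r^2t}/r$, interpolated linearly. The *profile* of a stretch of the walk is $r^{-1}$ times its number of visits to $\lfloor rx\rfloor$. Its *energy* is the integral of $V$ applied to this profile. If $\tilde H$ is the energy of the first $n$ steps, then $\mathcal A_n=\{\tilde H\le\beta T\}$.

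A *block of duration $K$* consists of $\lceil Kr^2\rceil$ steps. For fixed $K$, its rescaled path and profile, seen from its starting point, converge jointly in law to $((W_t)_{t\le K},L_K)$ in the uniform topology [Rev81]. In particular, its energy converges to $H_K$.

*Step 1: Lower bound.* Fix $\varepsilon>0$. By Lemma 8, there are a constant $R$ and arbitrarily large $K$ such that
$$G:=\{W_K>2R+2,\ O_K<R,\ |H_K-\beta K|<\varepsilon K\}$$
satisfies $\mathbb Q_K(G)\ge1/4$. Then (6) gives $\mathbb P(G)\ge ce^{-(\kappa+\varepsilon)K}$. Choose $M_0$ such that
$$G':=\{W_1>2R+2,\ O_1<1,\ H_1<M_0\}$$
has positive probability. Both events are given by open conditions.

Require the walk to begin with $N=\lceil T/K\rceil$ pairs of blocks. Each pair consists of a block of duration $K$ satisfying $G$, followed by a block of duration $1$ satisfying $G'$. The long blocks have disjoint ranges, and so do the short ones. Minkowski's inequality gives
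$$\tilde H^{1/p}\le\big(N(\beta+\varepsilon)K\big)^{1/p}+(NM_0)^{1/p}.$$
Taking first $K$ and then $n$ large, we obtain
$$\mathbb P\big(\tilde H\le(\beta+2\varepsilon)T\big)\ge e^{-(\kappa+2\varepsilon)T}.$$
Apply this with $r$ replaced by $r(1+2\varepsilon/\beta)^{-1/(p-1)}$, and let $\varepsilon\to0$. The result is
$$\mathbb P(\mathcal A_n)\ge e^{-\kappa T-o(T)}.\tag{14}$$

*Step 2: Upper bound.* Split the walk into $N\sim T/K$ blocks of duration $K\ge1$ and one incomplete block. Let $\tilde H_i$ be the energies of the complete blocks. By superadditivity,
$$\mathbf 1_{\mathcal A_n}\le e^{\beta T}\prod_{i\le N}e^{-\tilde H_i}.\tag{15}$$
Hence $\limsup T^{-1}\log\mathbb P(\mathcal A_n)\le\beta+K^{-1}\log Z_K$. The right side tends to $-\kappa$ as $K\to\infty$. Together with (14), this proves the first assertion.

*Step 3: Most blocks are typical.* Fix a small $\alpha>0$, and choose $\delta>0$ with $v\int_0^\delta\psi^2<\alpha/2$. Let $\varepsilon\in(0,\alpha)$ be sufficiently small in terms of $\alpha$ and $\delta$, as required below. Call a complete block *good* if it satisfies the following three conditions, and *bad* otherwise.

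- The absolute value of its displacement differs from $vK$ by less than $\varepsilon K$.
- Its energy exceeds $(\beta-\varepsilon)K$.
- The points between its two ends at which its profile is at most $\delta$ form a set of measure less than $\alpha K$.

These are open conditions. By Lemma 8(i), there are arbitrarily large $K$ with $\mathbb Q_K(\text{bad})\le e^{-cK}$, where $c$ does not depend on $K$. For large $n$, it follows that
$$\mathbb Ee^{-\tilde H_i}\le2Z_K,\qquad\mathbb E[e^{-\tilde H_i};\text{bad}]\le2Z_Ke^{-cK}.$$
By (15) and (6), if $K$ is large enough,
$$\mathbb P(\mathcal A_n,\text{ at least }\varepsilon N\text{ bad blocks})\le e^{\beta T}(4Z_K)^Ne^{-c\varepsilon KN}\le e^{-(\kappa+c\varepsilon/2)T}.$$

Next, the rescaled oscillation $\omega_i$ of any block, complete or not, satisfies $\mathbb Ee^{\omega_i^2/(C_0K)}\le2$ with a universal constant $C_0$. Suppose that some collection of at most $2\varepsilon N$ blocks has total oscillation at least $\alpha T$. By the Cauchy–Schwarz inequality, $\sum_i\omega_i^2\ge\alpha^2T^2/(2\varepsilon N)$. Since $KN\le T$, this has probability at most
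$$2^{N+1}e^{-\alpha^2T/(2\varepsilon C_0)}\le e^{-(\kappa+1)T}$$
for small $\varepsilon$.

By (14), both exceptional events are negligible given $\mathcal A_n$. Outside them, we add the displacements of the good blocks and the oscillations of the bad blocks and the two end blocks to get
$$|\tilde S_t-\tilde S_s|\le v(t-s)+2\alpha T,\qquad0\le s\le t\le T.\tag{16}$$

*Step 4: The walk does not turn back.* We continue to work on $\mathcal A_n$, outside the exceptional events. Let $k(x)$ count the good blocks for which $x$ lies between the two ends and the profile at $x$ exceeds $\delta$. For small $\varepsilon$ and large $n$,
$$\int k(x)\,dx\ge(1-\varepsilon)N(v-\varepsilon-\alpha)K\ge(v-2\alpha)T.$$
The function $(\sum a_i)^p-\sum a_i^p$ is nondecreasing in each $a_i\ge0$. Also, $k^p-k\ge(p-1)(k-1)_+$ for integers $k\ge0$. Therefore
$$\beta T\ge\tilde H\ge\sum_{i\le N}\tilde H_i+\beta(p-1)\delta^p\int(k(x)-1)_+\,dx.$$
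The good blocks alone give $\sum_i\tilde H_i\ge\beta T-C\varepsilon T$. For small $\varepsilon$, it follows that $\int(k-1)_+\le\alpha T$. Thus $\{k\ge1\}$ has measure at least $(v-3\alpha)T$, and so does the range of $\tilde S$.

Let $t_1<t_2$ be times at which the two ends of this range are attained. By (16), $t_2-t_1\ge T-5\alpha T/v$. Applying (16) on $[0,t_1]$ and on $[t_2,T]$ gives $|\tilde S_T|\ge(v-17\alpha)T$. Applying it on $[0,t]$ and on $[t,T]$ then gives
$$vt-19\alpha T\le|\tilde S_t|\le vt+2\alpha T,\qquad0\le t\le T.$$
Since $\alpha$ is arbitrary, the second assertion follows. ∎

## 6 Remarks and possible extensions

**Other thresholds.** Brownian scaling reduces the constraint $\|L_T\|_p\le\theta T^{1/p}$ to $\theta=1$. It also extends Theorem 5 to every $\beta>0$ when $p<\infty$. The speed is then proportional to $\beta^{1/(p+1)}$, while $\sigma$ does not depend on $\beta$.

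**Repulsion from the bound.** For $p=\infty$, the invariant density $\psi^2$ vanishes quadratically at $1$. By Theorem 2(b), the limit of $\mathbb Q(L_\infty(x)>1-\varepsilon)$ as $x\to\infty$ is asymptotic to a positive multiple of $\varepsilon^3$. This is the exponent that Mottram [Mot14] conjectures to be universal.

**Fluctuations under the constraint.** The invariance principle in Theorem 2 concerns $\mathbb Q$. For finite $p$, the constraint essentially fixes $H_T$ on the scale $\sqrt T$. We therefore expect a Brownian bridge component in the fluctuations of the whole path under $\mathbb P(\,\cdot\mid\mathcal E_T)$. We do not prove this here.
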